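\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hardy}{H_{\mathrm{at}}^1(\mu)}

\title[Sharp endpoint criteria for Riesz transforms on flow trees]{Sharp endpoint criteria for the vertical Riesz transform and its adjoint on flow trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the flow trees on which the vertical Riesz transform $\RR$ is bounded on the atomic Hardy space, and those on which $\RR^*$ is of weak type $(1,1)$. Both properties were recently shown by Liu to fail on homogeneous trees. We give two-sided estimates of the first norm by an entropy of the measure along vertical segments, and of the second by a Carleson constant of the branching set. For locally doubling flows, $\RR$ preserves the Hardy space exactly when the branching set is porous. On homogeneous trees, it follows that Liu's logarithmic lower bound on atoms is sharp, and we identify $L\log L$ as the optimal Orlicz substitute for the weak type estimate of $\RR^*$. We also prove that the vertical Riesz transform on $ax+b$ groups is unbounded on the Hardy space, which settles the case left open by Sj\"ogren and Vallarino.
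\end{abstract}

\maketitle

\section{Introduction}
The Euclidean Riesz transforms and their adjoints map $L^1$ to $L^{1,\infty}$ and $H^1$ to itself \cite{FS72}. Either property can be lost on a nondoubling space. This paper identifies, for trees with a flow measure, the geometric quantity responsible for each loss.

Let $T$ be a locally finite tree oriented towards an end, with graph distance $d$, parent map $p$ and child sets $s(x)$. We call $(T,\mu)$ a \emph{flow tree} if $\mu>0$ and $\mu(x)=\sum_{y\in s(x)}\mu(y)$ for all $x$. The flow is \emph{locally doubling} if $D=\sup_x\mu(p(x))/\mu(x)$ is finite. The basic example is the homogeneous tree, where each vertex has $q\ge2$ children of equal measure. The flow Laplacian and the vertical Riesz transform are
\[
\LL=\tfrac12\nabla^*\nabla,\qquad \RR=\nabla\LL^{-1/2},\qquad\text{where }\nabla f=f-f\circ p.
\]

On homogeneous trees, $\RR$ is of weak type $(1,1)$ \cite{HS03}, maps the atomic Hardy space $\hardy$ to $L^1(\mu)$ \cite{ATV20}, and is bounded on $L^p(\mu)$ for $1<p<\infty$ \cite{LMSTV23}. Levi, Santagati, Tabacco and Vallarino \cite{LSTV23} defined $\hardy$ for locally doubling flows, and Martini, Santagati, Tabacco and Vallarino \cite{MSTV25} extended the three estimates to that setting. Conde Alonso, Martini and Vallarino \cite{CMV26} removed local doubling from the endpoint estimates. By \cite[Corollary~6.5]{BHV26}, every flow tree satisfies
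\begin{equation}\label{Ieq-weakR}
\|\RR f\|_{L^{1,\infty}(\mu)}\le4\|f\|_{L^1(\mu)}.
\end{equation}

The work closest to ours is that of Liu \cite[Theorems~1.1 and~1.2]{L26}. On homogeneous trees, she constructed atoms $a_h$ of height $2h$ with $\|\RR a_h\|_{\hardy}\ge c_q\log h-C_q$, and proved that $\RR^*$ is not of weak type $(1,1)$. The latter result is a discrete version of a theorem of Hormozi \cite{H26}. We replace both counterexamples by two-sided estimates valid on every flow tree.

For $y\in T$ and $N\ge1$, partition $\{0,\dots,N-1\}$ into the maximal intervals $J$ on which $j\mapsto\lfloor\log_2\mu(p^j(y))\rfloor$ is constant. We call these intervals \emph{classes}, and define the entropies
\[
\EE(y,N)=\sum_J\frac{\#J}{N}\log\frac N{\#J},\qquad \EE=\sup_{y,N}\EE(y,N).
\]
Without local doubling there is more than one natural atomic space. In Section~\ref{Sec-pre} we define two, $H^1_-\subseteq H^1_+$. Both equal $\hardy$ for locally doubling flows, with norms equivalent up to constants depending only on $D$. Our first result holds for both and for every space between them.

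\begin{theorem}\label{Thm-hardy}
Let $(T,\mu)$ be a flow tree, and let $H^1$ be a Banach space with continuous inclusions $H^1_-\subseteq H^1\subseteq H^1_+$.
\begin{enumerate}
\item $\RR$ is bounded on $H^1$ if and only if $\EE<\infty$, and
\[
1+\|\RR\|_{H^1\to H^1}\simeq1+\EE.
\]
\item If $R$ is an admissible trapezoid with root $y$ and height $h\ge2$, then
\[
1+\sup_a\|\RR a\|_{H^1}\simeq1+\sum_{N\ge1}\frac{hN}{(h+N)^3}\,\EE(y,N),
\]
where $a$ ranges over the $(1,\infty)$-atoms associated with $R$.
\end{enumerate}
The implicit constants depend only on the norms of the two inclusions.
\end{theorem}

One always has $\EE(y,N)\le\log N$, with equality on homogeneous trees. Thus (ii) shows that Liu's lower bound has the right order, uniformly in $q$, and that no flow tree gives faster growth.

The adjoint is governed by a different quantity. Let $S_n(x)$ be the set of descendants of $x$ at distance $n$, and let $\Delta_h(x)=\bigcup_{0\le n<h}S_n(x)$. Define
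\[
\rho(y)=\inf\{n\ge1:\#S_n(y)\ge2\},\qquad
\Lambda=\sup_{x,h}\frac1{h\mu(x)}\sum_{y\in\Delta_h(x)}\mu(y)\log^+\frac h{\rho(y)},
\]
with $\inf\emptyset=\infty$. On homogeneous trees, $\rho=1$ and $\Lambda=\infty$.

\begin{theorem}\label{Thm-adj}
Let $(T,\mu)$ be a flow tree.
\begin{enumerate}
\item $\RR^*$ is of weak type $(1,1)$ if and only if $\Lambda<\infty$. With absolute constants,
\[
1+\|\RR^*\|_{L^1(\mu)\to L^{1,\infty}(\mu)}\simeq1+\Lambda.
\]
\item For $\Phi(s)=Cs\log(\ee+s)$, with $C$ absolute, and all $f\in L^1(\mu)$ and $\lambda>0$,
\begin{equation}\label{Ieq-orlicz}
\mu\{|\RR^*f|>\lambda\}\le\int\Phi(|f|/\lambda)\dd\mu.
\end{equation}
\item If $\mu$ is locally doubling and $\Lambda=\infty$, then every Young function $\Phi$ satisfying \eqref{Ieq-orlicz} has $\liminf_{s\to\infty}\Phi(s)/(s\log s)>0$.
\end{enumerate}
\end{theorem}

For locally doubling flows, the first criterion depends only on the tree. A vertex is \emph{branching} if it has at least two children. A vertical segment $\{y,\dots,p^{N-1}(y)\}$ is a \emph{run} if none of its vertices, except possibly $y$, is branching. We call $T$ \emph{porous} if, for some $\eta>0$, every vertical segment of $N$ vertices contains a run of at least $\eta N$ vertices.

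\begin{corollary}\label{Cor-porous}
Let $\mu$ be locally doubling. Then $\RR$ is bounded on $\hardy$ if and only if $T$ is porous. Porosity implies that $\RR^*$ is of weak type $(1,1)$, but the converse is false.
\end{corollary}

Volume growth decides neither question. Section~\ref{Sec-por} gives a tree of superpolynomial growth where both estimates hold, and one of slower growth where both fail.

We finally consider the groups $G_n=\R^n\rtimes\R^+$ and the Hardy space $H^1(G_n)$ of Vallarino \cite{V09}. On $G_2$, Sj\"ogren and Vallarino \cite[Theorem~1.4]{SV25} proved that the horizontal Riesz transforms are bounded on this space. The case of the vertical transform $\RR_{G,0}$ remained open; see also \cite[Section~1]{L26}.

\begin{theorem}\label{Thm-axb}
For every $n\ge1$, the operator $\RR_{G,0}$ is not bounded on $H^1(G_n)$.
\end{theorem}

Our lower bounds develop two ideas of \cite{L26}. The first is to test a layered atom against the logarithm of the distance to a ray. We use instead the distance to the points of the ray where a new class begins. The second, which Liu adapted from \cite{H26}, is to place mass on a sparse set of descendants. The matching upper bounds come from an explicit atomic decomposition of $\RR a$, and from a covering argument combined with a John--Nirenberg inequality for $\log\rho$.

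Section~\ref{Sec-pre} contains the preliminaries. Sections~\ref{Sec-hardy} and~\ref{Sec-adj} prove Theorems~\ref{Thm-hardy} and~\ref{Thm-adj}. Section~\ref{Sec-por} treats porosity and examples, and Section~\ref{Sec-axb} proves Theorem~\ref{Thm-axb}.

\section{Preliminaries}\label{Sec-pre}
Unless otherwise stated, implicit constants in Sections~\ref{Sec-pre}--\ref{Sec-por} are absolute. We write $\|f\|_p$ for the $L^p(\mu)$ norm and $\langle f,b\rangle=\int fb\dd\mu$.

\subsection{Geometry and atomic Hardy spaces}
Fix a level function $\ell:T\to\ZZ$ with $\ell\circ p=\ell+1$. We write $y\le x$ if $y$ belongs to $T_x=\bigcup_{n\ge0}S_n(x)$. Since $\mu(S_n(x))=\mu(x)$, the functions
\[
e_{x,n}=\frac{\one_{S_n(x)}}{\mu(x)},\qquad u_{x,h}=\frac{\one_{\Delta_h(x)}}{h\mu(x)}
\]
have integral one. For positive integers with $2\le h''/h'\le12$, the set $R=R_{h'}^{h''}(y)=\bigcup_{h'\le n<h''}S_n(y)$ is an \emph{admissible trapezoid} with root $y$ and height $h=h''-h'$. Note that $h/11\le h'<h''\le2h$. We abbreviate $Q_k(y)=R_{2^k}^{2^{k+1}}(y)$.

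A \emph{$(1,r)$-atom} associated with $R$ is a function supported in $R$, with integral zero and $\|a\|_r\le\mu(R)^{1/r-1}$. A \emph{triangular atom} satisfies the same conditions with $r=2$ and a set $\Delta_h(x)$ in place of $R$. A \emph{block} with root $y$ and height $h$ is a function of integral zero of the form
\begin{equation}\label{Def-block}
a=\sum_{x\in s(y)}a_x,\qquad \operatorname{supp}a_x\subseteq\Delta_h(x),\qquad\sum_{x\in s(y)}(h\mu(x))^{1/2}\|a_x\|_2\le1.
\end{equation}
The spaces $\hardy$, $H^1_-$ and $H^1_+$ consist of the sums $\sum\lambda_ja_j$ in $L^1(\mu)$, with $\sum|\lambda_j|<\infty$, of $(1,\infty)$-atoms, triangular atoms and blocks respectively. Each is normed by $\inf\sum|\lambda_j|$.

A triangular atom is a block, so $\|f\|_1\le\|f\|_{H^1_+}\le\|f\|_{H^1_-}$. If $a$ is a $(1,\infty)$-atom associated with $R_{h'}^{h''}(y)$, then $a/\sqrt2$ is both a triangular atom and a block with root $y$. If $g$ is supported in $\Delta_h(x)$, then
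\begin{equation}\label{Ieq-basic}
\Bigl\|g-\Bigl(\int g\dd\mu\Bigr)u_{x,h}\Bigr\|_{H^1_-}\le(h\mu(x))^{1/2}\|g\|_2\le h\mu(x)\|g\|_\infty.
\end{equation}
Doubling the height repeatedly, we deduce that
\begin{equation}\label{Ieq-chain}
\|u_{x,h}-u_{x,k}\|_{H^1_-}\lesssim\log(\ee k/h),\qquad k\ge h.
\end{equation}

\begin{lemma}
If $\mu$ is locally doubling, then $\hardy=H^1_-=H^1_+$, and the norms are equivalent with constants depending only on $D$.
\end{lemma}
\begin{proof}
It suffices to bound a block \eqref{Def-block} in $\hardy$. Let $K=\lfloor\log_2h\rfloor$, and put $a_k=a\one_{Q_k(y)}$, $m_k=\int a_k\dd\mu$ and $v_k=\one_{Q_k(y)}/\mu(Q_k(y))$. Then
\[
a=\sum_{k=0}^K(a_k-m_kv_k)+\sum_{k=0}^Km_k(v_k-v_K).
\]
Here $|m_k|\le\mu(Q_k(y))^{1/2}\|a\|_2\le(D2^k/h)^{1/2}$, and $a_k-m_kv_k$ is $(D2^k/h)^{1/2}$ times a $(1,2)$-atom. By \cite[Section~4.2]{LSTV23}, $(1,2)$-atoms have bounded norm in $\hardy$. Since $(v_k-v_{k+1})/3$ is a $(1,\infty)$-atom, summing in $k$ completes the proof.
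\end{proof}

\subsection{Shift operators and the kernel of the Riesz transform}
The shift $\Sigma f=f\circ p$ is an isometry of $L^2(\mu)$, and $\Sigma^{*m}f(x)=\langle f,e_{x,m}\rangle$. Kernel formulas for functions of $\LL$ appear in \cite{LMSTV23,MSTV25}. We derive the one we need, together with a localized $L^2$ bound. Let $\mathrm d\nu(t)=\frac{\sqrt2}\pi(1+t)t^{-1/2}\dd t$ on $(0,1)$, and set
\[
\kappa_n=\int_0^1t^n\dd\nu(t)=\frac{2\sqrt2}\pi\frac{n+1}{(n+1)^2-1/4},\qquad\sigma_n=\kappa_{n-1}-\kappa_n.
\]
Then
\begin{equation}\label{Est-sigma}
\sigma_n\simeq n^{-2},\qquad\sigma_n-\sigma_{n+1}\simeq n^{-3},\qquad n\ge1.
\end{equation}

\begin{lemma}\label{Lem-kernel}
For finitely supported $f$,
\begin{equation}\label{Idn-kernel}
\RR f=\sum_{m\ge0,\,n\ge1}\sigma_{m+n}(I-\Sigma^n)\Sigma^{*m}f
=\sum_{z\in T}\sum_{m\ge0,\,n\ge1}\sigma_{m+n}\langle f,\one_{S_m(z)}\rangle(e_{z,0}-e_{z,n}).
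\end{equation}
If $f$ is supported in $T_x$, and $\RR_xf$ is the part of the last sum with $z\le x$, then $\|\RR_xf\|_2\le\sqrt2\|f\|_2$.
\end{lemma}
\begin{proof}
Substituting $s=(1-t)^2/(2t)$ in $\lambda^{-1/2}=\frac1\pi\int_0^\infty s^{-1/2}(s+\lambda)^{-1}\dd s$ gives
\[
\lambda^{-1/2}=\int_0^1\frac{\mathrm d\nu(t)}{(1-t)^2+2t\lambda}.
\]
Let $V$ be an isometry and $\LL_V=\frac12(I-V)^*(I-V)$. Then $(1-t)^2+2t\LL_V=(I-tV^*)(I-tV)$, whence
\[
(I-V)\bigl((1-t)^2+2t\LL_V\bigr)^{-1}=\sum_{m\ge0,\,n\ge1}(1-t)t^{m+n-1}(I-V^n)V^{*m}.
\]
By the spectral theorem, the $\nu$-integral of the left side over $(0,\tau)$ has norm at most $\sqrt2$. For $V=\Sigma$, it converges strongly to $\RR$ as $\tau\uparrow1$. On the right we can pass to the limit pointwise, because $\sum_m\Sigma^{*m}|f|(z)\le\|f\|_1/\mu(z)$. This proves \eqref{Idn-kernel}. For the second assertion, take $V$ to be the restriction of $\Sigma$ to $L^2(T_x)$, for which $V^{*m}f=\one_{T_x}\Sigma^{*m}f$.
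\end{proof}

The same bound shows that \eqref{Idn-kernel} defines $\RR$ on $L^1(\mu)$, with $|\RR f(x)|\lesssim\|f\|_1/\mu(x)$. In particular, $\RR$ can be applied termwise to atomic decompositions. In $\RR-\RR^*$, the terms $\Sigma^n\Sigma^{*m}$ with $m,n\ge1$ cancel. This leaves the identity of \cite{LMSTV23},
\begin{equation}\label{Idn-skew}
\Sk:=\RR-\RR^*=\sum_{n\ge1}\kappa_{n-1}(\Sigma^{*n}-\Sigma^n).
\end{equation}

\subsection{Transference from the integers}\label{Sub-trans}
We use the lifting method of \cite{LMSTV23,MSTV25}. The set of vertical geodesics $\xi:\ZZ\to T$, parametrized by level, carries a measure $\omega$ with $\omega\{\xi\ni x\}=\mu(x)$; see \cite[Section~2.2]{LSTV23}. Thus
\begin{equation}\label{Idn-lift}
\int g\dd\mu=\int\sum_{j\in\ZZ}g(\xi(j))\dd\omega(\xi),\qquad g\ge0.
\end{equation}
Hence an operator $A$ on $T$ is of weak type $(1,1)$ whenever $|(Af)\circ\xi|\le A_0(f\circ\xi)$ for all $\xi$, with $A_0$ of weak type $(1,1)$ on $\ZZ$. This applies to
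\[
\mathcal Mf=\sup_{r\ge1}\frac1r\sum_{0\le n<r}\Sigma^n|f|.
\]
Let $\HH g(j)=\sum_{n\ge1}\kappa_{n-1}(g(j-n)-g(j+n))$, and let $\HH_*g(j)$ be the supremum of the moduli of the partial sums. Up to a summable kernel, $\HH$ is a multiple of the discrete Hilbert transform. So $\HH$ and $\HH_*$ are bounded on $\ell^2$ and of weak type $(1,1)$; see, for instance, \cite{HMW73}.

\section{The vertical Riesz transform on the Hardy space}\label{Sec-hardy}
We first show that the part of $\RR$ coming from a descendant subtree is always bounded.

\begin{lemma}\label{Lem-inner}
If $f$ is supported in $\Delta_h(x)$, then $\|\RR_xf\|_{H^1_-}\lesssim(h\mu(x))^{1/2}\|f\|_2$.
\end{lemma}
\begin{proof}
Normalize the right side to be $1$. The function $g=\RR_xf$ is supported in $T_x$, is integrable, and has integral zero. For $t\ge2h$,
\[
g\one_{S_t(x)}=-\sum_{i,m\ge0,\ i+m<h}\sigma_{m+t-i}\,\Sigma^{t-i}\Sigma^{*m}\bigl(f\one_{S_{i+m}(x)}\bigr),
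\]
so $\|g\one_{S_t(x)}\|_2\lesssim t^{-2}h^{3/2}\|f\|_2$. Put $h_k=2^{k+1}h$. Let $g_0$ be the restriction of $g$ to $\Delta_{h_0}(x)$, let $g_k$ be its restriction to $\Delta_{h_k}(x)\setminus\Delta_{h_{k-1}}(x)$ for $k\ge1$, and let $m_k=\int g_k\dd\mu$. The last estimate, and Lemma~\ref{Lem-kernel} for $k=0$, give $|m_k|\le(h_k\mu(x))^{1/2}\|g_k\|_2\lesssim2^{-k}$. Since
\[
g=\sum_k(g_k-m_ku_{x,h_k})+\sum_km_k(u_{x,h_k}-u_{x,h}),
\]
the result follows from \eqref{Ieq-basic} and \eqref{Ieq-chain}.
\end{proof}

For the rest of this section, fix $y\in T$ and write $w_j=p^j(y)$ and $\gamma=\{w_j:j\ge0\}$.

\begin{lemma}\label{Lem-outer}
The function $\Psi_N=\sum_{0\le j<N}(e_{w_j,0}-e_{w_j,N-j})$ satisfies
\[
\|\Psi_N\|_{H^1_-}\lesssim N(1+\EE(y,N)).
\]
\end{lemma}
\begin{proof}
Let $z\in T$, $0\le k\le N$ and $1\le l\le N$. Suppose that $0\le\phi\le2/\mu(z)$ and that $\phi$ is supported in $\bigcup_{k\le n<k+2l}S_n(z)$. We claim that
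\begin{equation}\label{Ieq-slab}
\Bigl\|\phi-\Bigl(\int\phi\dd\mu\Bigr)u_{z,3N}\Bigr\|_{H^1_-}\lesssim l\log(\ee N/l).
\end{equation}
For $v\in S_k(z)$, put $\phi_v=\phi\one_{\Delta_{2l}(v)}$ and $m_v=\int\phi_v\dd\mu\le4l\mu(v)/\mu(z)$. Write
\[
\phi=\sum_v(\phi_v-m_vu_{v,2l})+\sum_vm_v(u_{v,2l}-u_{v,2N})+\sum_vm_vu_{v,2N}.
\]
The first sum has norm at most $4l$ by \eqref{Ieq-basic}. The second has norm $\lesssim l\log(\ee N/l)$ by \eqref{Ieq-chain}. The third is supported in $\Delta_{3N}(z)$, is bounded by $2l/(N\mu(z))$, and has the same integral as $\phi$. One more use of \eqref{Ieq-basic} proves the claim.

Now let $J\subseteq\{0,\dots,N-1\}$ be a class, and put $l=\#J$, $t=\max J$ and $z=w_t$. For $j\in J$ we have $\mu(w_j)>\mu(z)/2$, $w_j\in S_{t-j}(z)$ and $S_{N-j}(w_j)\subseteq S_{N-t+2(t-j)}(z)$. Different values of $j$ give different layers. So \eqref{Ieq-slab} applies to $\sum_{j\in J}e_{w_j,0}$ with $k=0$, and to $\sum_{j\in J}e_{w_j,N-j}$ with $k=N-t$. Both functions have integral $l$, so their difference has norm $\lesssim l\log(\ee N/l)$. Sum over $J$.
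\end{proof}

Let $Z$ consist of $w_0$ and all $w_j$ with $\lfloor\log_2\mu(w_j)\rfloor>\lfloor\log_2\mu(w_{j-1})\rfloor$. Define
\[
\delta(x)=1+d(x,Z),\qquad b=\log\delta.
\]

\begin{lemma}\label{Lem-test}
For all $v\in T$ and $r>0$,
\begin{equation}\label{Ieq-dist}
\mu\{x\le v:\delta(x)\le r\}\le9r\mu(v).
\end{equation}
Moreover, $|\langle g,b\rangle|\lesssim\|g\|_{H^1_+}$ whenever $g\in H^1_+$ and $gb\in L^1(\mu)$.
\end{lemma}
\begin{proof}
In \eqref{Ieq-dist} we may assume that $r$ is a positive integer. If $v\notin\gamma$, then $T_v$ misses $\gamma$, so the set lies in $\Delta_r(v)$ and has measure at most $r\mu(v)$. Let $v\in\gamma$. Then $T_v\setminus\gamma$ is a disjoint union of sets $T_c$, with $c\notin\gamma$ and $\sum_c\mu(c)=\mu(v)$, so it contributes at most $r\mu(v)$. Among the vertices of $\gamma$ with $2^i\le\mu<2^{i+1}$, only the lowest $r$ and the highest $r$ can satisfy $\delta\le r$. Summing over $i\le\log_2\mu(v)$, we see that $\gamma$ contributes at most $8r\mu(v)$.

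Next let $a$ be a block with root $z$ and height $k$, and put $c=\log(\delta(z)+k)$. For $v\in s(z)$ we have $b\le c$ on $\Delta_k(v)$. If $\delta(z)\ge2k$, then $c-b\le\log3$ there. Otherwise $c\le\log(3k)$, and \eqref{Ieq-dist} gives
\[
\mu\{x\in\Delta_k(v):c-b(x)\ge s\}\le27\ee^{-s}k\mu(v).
\]
In both cases $\|(b-c)\one_{\Delta_k(v)}\|_2\lesssim(k\mu(v))^{1/2}$. The same bound holds for $\min\{b,M\}-\min\{c,M\}$. By cancellation and \eqref{Def-block}, $|\langle a,\min\{b,M\}\rangle|\lesssim1$. Sum over a decomposition of $g$ and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-hardy}]
It suffices to bound the images of blocks and atoms from above in $H^1_-$, and the images of suitable $(1,\infty)$-atoms from below in $H^1_+$.

\textbf{Step 1: decomposition of $\RR a$.} Let $a$ be a block \eqref{Def-block}, and put
\[
\alpha_m=\langle a,\one_{S_m(y)}\rangle,\qquad\beta_N=\sum_{m=1}^h\alpha_m\sigma_{N+m}.
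\]
Only $z<y$ and $z\in\gamma$ contribute to \eqref{Idn-kernel}. Hence $\RR a=\sum_{x\in s(y)}\RR_xa_x+g$, where
\begin{equation}\label{Idn-g}
g=\sum_{j\ge0}\sum_{n\ge1}\beta_{j+n}(e_{w_j,0}-e_{w_j,n})=\sum_{N\ge1}\beta_N\Psi_N.
\end{equation}
These series converge absolutely in $L^1(\mu)$ by the estimates in Step~2. Lemmas~\ref{Lem-inner} and~\ref{Lem-outer} give
\begin{equation}\label{Ieq-split}
\|\RR a-g\|_{H^1_-}\lesssim1,\qquad\|g\|_{H^1_-}\lesssim\sum_NN|\beta_N|(1+\EE(y,N)).
\end{equation}

\textbf{Step 2: upper bounds.} By \eqref{Def-block}, $\sum\alpha_m=0$, $\sum|\alpha_m|\le1$ and $\sum|\alpha_m|^2\le1/h$. Using \eqref{Est-sigma} with either the Cauchy--Schwarz inequality or the cancellation, we obtain
\[
|\beta_N|\lesssim\min\{h^{-1/2}N^{-3/2},\,hN^{-3}\}.
\]
Thus $\sum N|\beta_N|\lesssim1$, and $\|\RR\|_{H^1_+\to H^1_-}\lesssim1+\EE$. This is the upper bound in (i).

From now on, let $h=h''-h'\ge2$, and let $a$ be a $(1,\infty)$-atom associated with $R_{h'}^{h''}(y)$. Step~1 applies to the block $a/\sqrt2$. Now $\alpha_m$ vanishes unless $h/11\le m\le2h$, so cancellation gives $|\beta_N|\lesssim h(h+N)^{-3}$. The upper bound in (ii) follows from \eqref{Ieq-split}.

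\textbf{Step 3: duality argument.} Let $l=\lfloor h/2\rfloor$ and choose the atom
\[
a=\frac1h\sum_{m=h'}^{h'+l-1}(e_{y,m}-e_{y,m+l}).
\]
By \eqref{Est-sigma}, $\beta_N\simeq h(h+N)^{-3}$, and so $F_j:=\sum_{n\ge1}\beta_{j+n}\simeq h(h+j)^{-2}$. The function $\pi_j=F_j^{-1}\sum_{n\ge1}\beta_{j+n}e_{w_j,n}$ is a probability density on $T_{w_j}$, bounded by $C/((h+j)\mu(w_j))$. By \eqref{Ieq-dist}, it gives mass $\lesssim\ee^{-s}$ to $\{\delta\le(h+j)\ee^{-s}\}$. Therefore
\[
\langle\pi_j,b\rangle\ge\log(h+j)-C.
\]
We have $0\le b\le\log(1+j+n)$ on $S_n(w_j)$, so $gb\in L^1(\mu)$ and \eqref{Idn-g} can be paired with $b$ termwise:
\[
-\langle g,b\rangle=\sum_jF_j\bigl(\langle\pi_j,b\rangle-b(w_j)\bigr)\ge\sum_jF_j\log\frac{h+j}{\delta(w_j)}-C.
\]
The logarithms are nonnegative, because $\delta(w_j)\le1+j$. Lemma~\ref{Lem-test} and \eqref{Ieq-split} now yield
\begin{equation}\label{Ieq-X}
X:=\sum_{j\ge0}\frac h{(h+j)^2}\log\frac{h+j}{\delta(w_j)}\lesssim1+\|\RR a\|_{H^1_+}.
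\end{equation}

\textbf{Step 4: lower bounds.} If $j$ lies in a class $J\subseteq\{0,\dots,N-1\}$, then $\delta(w_j)\le\#J$. Hence
\[
N\EE(y,N)\le\sum_{j<N}\log\frac N{\delta(w_j)}.
\]
Taking $N=h$ gives $\EE(y,h)\le4X$. Since $y$ and $h\ge2$ are arbitrary and $\EE(y,1)=0$, \eqref{Ieq-X} proves the lower bound in (i). Likewise,
\[
\sum_N\frac{hN\,\EE(y,N)}{(h+N)^3}\le\sum_j\sum_{N>j}\frac h{(h+N)^3}\Bigl(\log\frac{h+j}{\delta(w_j)}+\log\frac{h+N}{h+j}\Bigr)\lesssim X+1,
\]
which proves the lower bound in (ii).
\end{proof}

\section{Weak type estimates for the adjoint vertical Riesz transform}\label{Sec-adj}
By \eqref{Ieq-weakR}, we can work with the operator $\Sk$ of \eqref{Idn-skew}. For $t\ge1$, set
\[
\psi(t)=\sup_{x,h}\frac{\mu\{y\in\Delta_h(x):\rho(y)\le h/t\}}{h\mu(x)}.
\]
This function is nonincreasing and at most $1$, and $\psi(t)\log t\le\Lambda$. It has the following self-improving property, of John--Nirenberg type.

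\begin{lemma}\label{Lem-JN}
If $s\ge4$ and $\psi(s)\le1/4$, then $\psi((2s)^n)\le2^{-n}$ for all $n\ge0$, and $\Lambda\le2\log(2s)$.
\end{lemma}
\begin{proof}
Since $\Lambda\le\int_0^\infty\psi(\ee^u)\dd u$, it suffices to prove $\psi(2st)\le\psi(t)/2$ for $t\ge1$. Put $r=h/(2st)$ and $E=\{y\in\Delta_h(x):\rho(y)\le r\}$. We may assume that $E\neq\emptyset$, so $r\ge1$. Then $k=\lceil h/(2s)\rceil$ satisfies $k\le h/s$ and $r\le k/t$. Hence
\[
\mu(E\cap\Delta_k(x))\le\psi(t)h\mu(x)/s.
\]
If $y\in E\setminus\Delta_k(x)$, the $k$ vertices $z=p^i(y)$, $0\le i<k$, lie in $\Delta_h(x)$ and satisfy $\rho(z)\le r+k-1\le h/s$. Consequently,
\[
k\,\mu(E\setminus\Delta_k(x))\le\sum_{z\in\Delta_h(x),\ \rho(z)\le h/s}\mu(E\cap\Delta_k(z))\le k\,\psi(t)\psi(s)h\mu(x).
\]
Adding the two estimates proves the assertion.
\end{proof}

For $f\ge0$, $k\ge0$ and $\lambda>0$, define
\[
A_kf=2^{-k}\sum_{2^k\le n<2^{k+1}}(\Sigma^{*n}+\Sigma^n)f,\qquad
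N_\lambda(x)=\#\{k:2^{k+1}>\rho(x),\ A_kf(x)>\lambda\}.
\]

\begin{lemma}\label{Lem-cover}
For every integer $L\ge0$, $\mu\{N_\lambda>L\}\lesssim\psi(2^L)\|f\|_1/\lambda$.
\end{lemma}
\begin{proof}
Let $O=\{\mathcal Mf>\lambda/6\}$, so that $\mu(O)\lesssim\|f\|_1/\lambda$. Let $E$ be a finite subset of $\{N_\lambda>L\}$. For each $x\in E$, choose $k$ with $A_kf(x)>\lambda$ and $2^{k+1}>2^L\rho(x)$.

If the average of $f$ over $Q_k(x)$ exceeds $\lambda/2$, put $z=x$. Otherwise put $z=p^{2^k}(x)$. In that case $\sum_{0\le n<2^k}f(p^n(z))>2^k\lambda/2$, and taking $r=3\cdot2^k$ in the definition of $\mathcal M$ shows that $Q_k(z)\subseteq O$. In both cases,
\begin{equation}\label{Ieq-select}
x\in\Delta_{2^{k+1}}(z),\qquad\mu(Q_k(z))\le\int_{Q_k(z)}(2f/\lambda+\one_O)\dd\mu.
\end{equation}

We use the Vitali selection for trapezoids, as in \cite{HS03,LSTV23}. Order the sets $Q_k(z)$ by decreasing level of the root, and keep each one that is disjoint from those already kept. Every $Q_k(z)$ then meets a kept $Q_{k'}(z')$ with $z\le z'$. A common point $v$ satisfies $2^k\le d(v,z)\le d(v,z')<2^{k'+1}$, so $k\le k'$ and $d(z,z')<2^{k'+1}$. The corresponding $x$ therefore lies in $\Delta_{2^{k'+2}}(z')$ and satisfies $\rho(x)\le2^{k'+2-L}$. By \eqref{Ieq-select} and disjointness,
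\[
\mu(E)\le4\psi(2^L)\sum_{\text{kept}}\mu(Q_{k'}(z'))\lesssim\psi(2^L)\|f\|_1/\lambda.\qedhere
\]
\end{proof}

The next lemma extends the construction in \cite[Section~4]{L26}.

\begin{lemma}\label{Lem-example}
Let $M\ge96^2$ be a multiple of $32$, and suppose that $\psi(2^{12}M^2)>1/4$. Then there is a nonzero, finitely supported $f\ge0$ such that
\[
\mu\{\Sk f>2^{-8}\log M\}\ge2^{-8}\|f\|_1.
\]
If $\mu$ is locally doubling, then also $\|f\|_\infty\le768DM$.
\end{lemma}
\begin{proof}
\textbf{Step 1: vertices with many descendants.} Choose $x$ and $h$ such that, with $r=2^{-12}M^{-2}h$, the set $E=\{y\in\Delta_h(x):\rho(y)\le r\}$ has measure greater than $h\mu(x)/4$. Multiplying $\mu$ by a constant, assume that $\mu(x)=1$. Since $r\ge1$, the integer $L=\lceil h/M\rceil$ satisfies
\[
h\le ML\le2h,\qquad r\le2^{-12}L/M,\qquad\mu(E)>ML/8.
\]
The set $\Delta=\Delta_{ML}(x)$ is the disjoint union of the sets $\Delta_L(z)$ with $z\in S_{jL}(x)$ and $0\le j<M$. Call such a vertex $z$ \emph{rich} if $\#S_{2L}(z)\ge2^8M$.

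If $z$ is not rich, then $\Delta_{2L}(z)$ contains fewer than $2^8M$ branching vertices. Each point of $E\cap\Delta_L(z)$ equals $p^i(v)$ for one of these vertices $v$ and some $0\le i\le r-1$. Hence $\mu(E\cap\Delta_L(z))\le2^8Mr\mu(z)\le L\mu(z)/16$. It follows that the rich vertices have total measure at least $M/16$. Those with $j\ge M/32$ thus have total measure at least $M/32$.

\textbf{Step 2: construction of $f$.} If $z$ is rich, some vertex of $S_{2L}(z)$ has measure at most $\mu(z)/(2^8M)$. Let $z^*$ be the highest vertex with this property on the path from $z$ to that vertex. Set
\[
f=\sum_{z\text{ rich}}\frac{\mu(z)}{\mu(z^*)}\one_{\Delta_L(z^*)},\qquad Y=\Delta\cap\bigcup_{z\text{ rich}}T_{z^*}.
\]
Then $\|f\|_1\le ML$ and $\mu(Y)\le ML\sum_z\mu(z^*)\le2^{-8}ML$. Since $\Delta_L(z^*)\subseteq\Delta_{3L}(z)$, at most three summands of $f$ are nonzero at any point. In the locally doubling case $\mu(z)/\mu(z^*)\le2^8DM$, which gives the bound on $\|f\|_\infty$.

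\textbf{Step 3: lower bound for $\Sk f$.} If $y\in\Delta\setminus Y$, then $f$ vanishes at all ancestors of $y$. As $\kappa_{n-1}\ge1/(2n)$, \eqref{Idn-skew} gives $\Sk f(y)\ge P(y)/2$, where
\[
P(y)=\frac1{\mu(y)}\sum_{z\le y,\ z\text{ rich}}\frac{L\mu(z)}{d(y,z)+3L}.
\]
On $\Delta$ we have $P\le\sum_{0\le i<M}(i+3)^{-1}\le\log M$. For $j\ge M/32$,
\[
\sum_{n=0}^{jL}\frac1{n+3L}\ge\log\frac M{96}\ge\frac12\log M,
\]
so Step~1 gives $\int_\Delta P\dd\mu\ge2^{-6}ML\log M$. Since $\mu(\Delta)=ML$, we have $P>2^{-7}\log M$ on a subset of $\Delta$ of measure at least $2^{-7}ML$. Removing $Y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-adj}]
\textbf{Step 1: the upper bound in (i).} Suppose that $\Lambda<\infty$. It is enough to consider $f\ge0$. Let $\Sk_0f(x)$ be the part of \eqref{Idn-skew} with $n<\rho(x)$. For these $n$, the set $S_n(x)$ is a single vertex, which lies on every vertical geodesic through $x$. Hence $|(\Sk_0f)\circ\xi|\le\HH_*(f\circ\xi)$ for all $\xi$, and $\Sk_0$ is of weak type $(1,1)$ by Section~\ref{Sub-trans}. Moreover,
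\[
|\Sk f(x)-\Sk_0f(x)|\lesssim Wf(x):=\sum_{k:\,2^{k+1}>\rho(x)}A_kf(x).
\]
Lemma~\ref{Lem-JN} applies with $s=\ee^{4(1+\Lambda)}$. So $L=\lceil\log_2(2s)\rceil\simeq1+\Lambda$ satisfies $\psi(2^{nL})\le2^{-n}$. As in the usual weak type argument for sparse operators, we sort the averages by size. By Lemma~\ref{Lem-cover}, the set $\bigcup_{i\ge0}\{N_{2^{-i}\lambda}>2iL\}$ has measure
\[
\lesssim\sum_{i\ge0}4^{-i}2^i\|f\|_1/\lambda\lesssim\|f\|_1/\lambda.
\]
Outside this set $N_\lambda=0$, and $Wf\le\sum_{i\ge1}2^{1-i}\lambda N_{2^{-i}\lambda}\le8L\lambda$. Thus the weak type norm $\|\Sk\|$ is $\lesssim1+\Lambda$.

\textbf{Step 2: the lower bound in (i).} Suppose that $\|\Sk\|<\infty$. Take the least multiple $M\ge96^2$ of $32$ with $2^{-16}\log M>\|\Sk\|$. Lemma~\ref{Lem-example} forces $\psi(2^{12}M^2)\le1/4$. By Lemma~\ref{Lem-JN}, $\Lambda\lesssim\log M\lesssim1+\|\Sk\|$.

\textbf{Step 3: proof of (ii).} Assume that $\lambda=1$. By \eqref{Idn-skew}, $\Sk f(x)$ is the $\omega$-average of $\HH(f\circ\xi)(\ell(x))$ over the geodesics through $x$. Jensen's inequality for $\varphi(s)=(2s-1)_+$ gives
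\[
\mu\{|\Sk f|>1\}\le\int\sum_j\varphi\bigl(|\HH(f\circ\xi)(j)|\bigr)\dd\omega(\xi).
\]
For a sequence $g$, split at height $s$ and use the weak type and $\ell^2$ bounds for $\HH$:
\begin{align*}
\sum\varphi(|\HH g|)&=2\int_{1/2}^\infty\#\{|\HH g|>s\}\dd s\\
&\lesssim\int_{1/2}^\infty\Bigl(\frac1s\sum_{|g|>s}|g|+\frac1{s^2}\sum_{|g|\le s}|g|^2\Bigr)\dd s\lesssim\sum|g|\log(\ee+|g|).
\end{align*}
Now apply \eqref{Idn-lift} and \eqref{Ieq-weakR}.

\textbf{Step 4: proof of (iii).} If $\Lambda=\infty$, then $\psi>1/4$ everywhere by Lemma~\ref{Lem-JN}. For each large multiple $M$ of $32$, take $f$ from Lemma~\ref{Lem-example}, and put $\lambda=2^{-9}\log M\ge1$ and $s=768DM$. By \eqref{Ieq-weakR}, \eqref{Ieq-orlicz} and the monotonicity of $\Phi(s)/s$,
\[
\Bigl(2^{-8}-\frac4\lambda\Bigr)\|f\|_1\le\mu\{|\RR^*f|>\lambda\}\le\frac{\Phi(s)}s\,\frac{\|f\|_1}\lambda.
\]
Hence $\Phi(s)/s\gtrsim\log s$ for all large $s$ in an arithmetic progression. By monotonicity, the same holds for all large $s$.
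\end{proof}

\section{Porosity and examples}\label{Sec-por}
The quantity $\EE(y,N)$ is a discrete form of the Beurling--Carleson entropy, whose relation to porosity is classical. We include the short argument.

\begin{proof}[Proof of Corollary~\ref{Cor-porous}]
Runs are exactly the vertical segments on which $\mu$ is constant. Let $\EE'(y,N)$ be the entropy of the partition of $\{y,\dots,p^{N-1}(y)\}$ into maximal runs. From one run to the next, $\log\mu$ increases by at least $1/D$. So each class consists of at most $1+D$ runs, and
\[
\EE(y,N)\le\EE'(y,N)\le\EE(y,N)+\log(1+D).
\]
The longest run has at least $N\ee^{-\EE'(y,N)}$ vertices, so $\EE<\infty$ implies porosity. Conversely, let $T$ be porous. Split a segment into its longest run and the parts above and below it. The chain rule for entropy gives
\[
\EE'(y,N)\le\log3+(1-\eta)\sup_{z,\,N'<N}\EE'(z,N'),\qquad N\ge2.
\]
By induction, $\EE'\le\eta^{-1}\log3$. Theorem~\ref{Thm-hardy} now gives the first assertion.

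Next fix $x$, $h$ and $v\in S_{h-1}(x)$. The $i$th vertex from the bottom of a run has $\rho\ge i$, and $\sum_{i=1}^l\log(h/i)\le l\log(\ee h/l)$. Hence
\[
\sum_{v\le y\le x}\log^+\frac h{\rho(y)}\le h(1+\EE'(v,h)).
\]
Multiplying by $\mu(v)$ and summing over $v$ gives $\Lambda\le1+\sup\EE'$. So Theorem~\ref{Thm-adj} applies to porous trees.

Finally, take a vertical geodesic $(x_n)_{n\in\ZZ}$ with $\mu(x_n)=2^n$. Below each $x_n$, attach an unbranched half-line whose vertices have measure $2^{n-1}$. This flow tree has $D=2$ and is not porous. Since $\rho=\infty$ off the geodesic, $\Lambda\le\sup_h2h^{-1}\log h<\infty$.
\end{proof}

For $B\subseteq\ZZ$, consider the tree in which vertices with level in $B$ have two children of equal measure, and all other vertices have one child. Let $o$ have level $0$ and measure $1$.

If $B$ consists of the nonnegative integers whose ternary digits are all $0$ or $2$, the tree is porous, so both endpoint estimates hold. Here $\log\mu(p^n(o))\simeq n^{\log2/\log3}$ for large $n$. If $B$ is the set of squares, then $\log\mu(p^n(o))\simeq n^{1/2}$, which is smaller. However, $\rho\lesssim\sqrt h$ on $\Delta_h(p^h(o))$, so $\Lambda=\infty$ and both estimates fail.

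\section{The vertical Riesz transform on \texorpdfstring{$ax+b$}{ax+b} groups}\label{Sec-axb}
In this section, constants may depend on $n$. We use coordinates $(x,u)\in\R^n\times\R$ on $G_n$, where $\ee^u$ is the dilation parameter. The right Haar measure is $\mathrm dx\dd u$, the metric is that of the hyperbolic space $\mathbb H^{n+1}$, and
\[
\LL_G=-\partial_u^2-\ee^{2u}\Delta_x=\ee^{-nu/2}(-\Delta_{\mathbb H^{n+1}}-n^2/4)\ee^{nu/2},\qquad\RR_{G,0}=\partial_u\LL_G^{-1/2}.
\]
The space $H^1(G_n)$ is generated by $(1,\infty)$-atoms on the Calder\'on--Zygmund sets $Q\times[u_0-r,u_0+r]$. Here $Q$ is a cube of side $L$, with $\ee^2r\le L\ee^{-u_0}<\ee^8r$ if $r<1$, and $\ee^{2r}\le L\ee^{-u_0}<\ee^{8r}$ if $r\ge1$. These sets have diameter $\lesssim r$; see \cite{HS03,V09}. The proof below works whether or not the cubes are required to be dyadic.

\begin{proof}[Proof of Theorem~\ref{Thm-axb}]
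\textbf{Step 1: the potential kernel.} For points $(x,u)$ and $(y,v)$ at distance $d$, put
\[
A=\ee^{2u}+\ee^{2v}+|x-y|^2,\qquad\theta=\log(2\cosh d)=\log A-u-v.
\]
For $s>0$, the classical kernel of $(-\Delta_{\mathbb H^{n+1}}-n^2/4+s^2)^{-1}$ with respect to hyperbolic volume is
\[
\frac1{2\pi^{n/2}}\sum_{j\ge0}\frac{\Gamma(s+n/2+2j)}{j!\,\Gamma(s+1+j)}(2\cosh d)^{-n/2-s-2j};
\]
see \cite[Section~2]{GZ95}. Since $\LL_G^{-1/2}=\frac2\pi\int_0^\infty(\LL_G+s^2)^{-1}\dd s$, its kernel with respect to $\mathrm dy\dd v$ is $K=A^{-n/2}B(\theta)$, where
\[
B(\theta)=\int_0^\infty\ee^{-\lambda\theta}m(\lambda)\dd\lambda,\qquad
m(\lambda)=\pi^{-1-n/2}\sum_{0\le j\le\lambda/2}\frac{\Gamma(\lambda+n/2)}{j!\,\Gamma(\lambda-j+1)}.
\]
We have $m\simeq1$ on $[0,1]$, and comparison with a binomial sum gives $0<m(\lambda)\lesssim(1+\lambda)^{n/2}2^\lambda\lesssim\ee^\lambda$. Therefore
\begin{equation}\label{Est-B}
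B(\theta)\simeq\theta^{-1},\qquad-B'(\theta)\simeq\theta^{-2},\qquad\theta\ge2.
\end{equation}

\textbf{Step 2: construction of a $\mathrm{BMO}$ function.} Let $\beta=2\sqrt n$ and
\[
\tau(x,u)=(\log\max\{|x|,\beta\}-u)_+.
\]
This function is Lipschitz for the hyperbolic metric, since $|\partial_u\tau|\le1$ and $\ee^u|\nabla_x\tau|\le1$. So its oscillation on a Calder\'on--Zygmund set $R$ is at most $C_0r$. If $r\le1$ or $\sup_R(1+\tau)\ge2C_0r$, then $\log(1+\tau)$ has bounded oscillation on $R$. Otherwise $1+\tau<2C_0r$ and $u\le\log L$ on $R$, and for $s\ge1$,
\[
|R\cap\{1+\tau\le s\}|\lesssim\int_{-\infty}^{\log L}\min\{L^n,\ee^{n(u+s)}\}\dd u\lesssim\frac sr|R|.
\]
Hence the nonnegative function $\log(2C_0r)-\log(1+\tau)$ has bounded mean on $R$. It follows that the truncations $b_h=\log(1+\min\{\tau,h\})$ have uniformly bounded mean oscillation. By atomic decomposition, $|\int gb_h|\lesssim\|g\|_{H^1(G_n)}$.

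\textbf{Step 3: duality argument.} For large $h$, consider the atom
\[
a_h(y,v)=\frac1{2h}\one_{[0,1]^n}(y)\bigl(\one_{[-3h,-2h]}(v)-\one_{[-4h,-3h]}(v)\bigr),
\]
and let $U=\LL_G^{-1/2}a_h$. We may assume that $\partial_uU\in H^1(G_n)$, since otherwise there is nothing to prove. By \eqref{Est-B}, $U(x,u)\to0$ as $u\to-\infty$. Also $b_h(x,u)=0$ for large $u$. Integration by parts in $u$ gives
\begin{equation}\label{Idn-pair}
\iint\RR_{G,0}a_h\,b_h\dd u\dd x=\int_{\R^n}\int_{\{0<\tau<h\}}\frac U{1+\tau}\dd u\dd x.
\end{equation}
Let $0<\tau(x,u)<h$ and $(y,v)\in\operatorname{supp}a_h$. If $|x|\le\beta$, then $u=\log\beta-\tau$ and $\theta\ge u-v\ge h$. Thus
\[
|U(x,u)|\lesssim\frac1h\int_{[0,1]^n}(\ee^{2u}+|x-y|^2)^{-n/2}\dd y\lesssim\frac{1+\tau}h,
\]
and this region contributes $O(1)$ to \eqref{Idn-pair}.

If $|x|>\beta$, then $A\simeq|x|^2$ and $\theta\simeq h+\log|x|$. In particular, $\theta\ee^{2v}/A\to0$ uniformly as $h\to\infty$. By \eqref{Est-B},
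\[
\partial_vK=A^{-n/2}\Bigl(-B'(\theta)\Bigl(1-\frac{2\ee^{2v}}A\Bigr)-\frac{n\ee^{2v}}AB(\theta)\Bigr)\gtrsim\frac1{|x|^n(h+\log|x|)^2}.
\]
Hence $U(x,u)\gtrsim h|x|^{-n}(h+\log|x|)^{-2}$. The contribution of this region to \eqref{Idn-pair} is therefore at least a constant times
\[
\log(1+h)\int_{\log\beta}^\infty\frac h{(h+s)^2}\dd s\gtrsim\log h.
\]
By Step~2, $\|\RR_{G,0}a_h\|_{H^1(G_n)}\gtrsim\log h$ for all large $h$, while $\|a_h\|_{H^1(G_n)}\le1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATV20} L. Arditti, A. Tabacco and M. Vallarino, \emph{Hardy spaces on weighted homogeneous trees}, arXiv:1902.09273.
\bibitem{BHV26} R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.
\bibitem{CMV26} J. M. Conde Alonso, A. Martini and M. Vallarino, work on nondoubling Calder\'on--Zygmund theory (2026), as cited in \cite{L26}.
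\bibitem{FS72} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.
\bibitem{GZ95} L. Guillop\'e and M. Zworski, \emph{Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity}, Asymptotic Anal. \textbf{11} (1995), 1--22.
\bibitem{HS03} W. Hebisch and T. Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. \textbf{245} (2003), 37--61.
\bibitem{H26} M. Hormozi, work on the adjoint vertical Riesz transform on $ax+b$ groups (2026), as cited in \cite{L26}.
\bibitem{HMW73} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.
\bibitem{LMSTV23} M. Levi, A. Martini, F. Santagati, A. Tabacco and M. Vallarino, \emph{Riesz transform for a flow Laplacian on homogeneous trees}, J. Fourier Anal. Appl. \textbf{29} (2023), Paper No.~15.
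\bibitem{LSTV23} M. Levi, F. Santagati, A. Tabacco and M. Vallarino, \emph{Analysis on trees with nondoubling flow measures}, Potential Anal. \textbf{58} (2023), 731--759.
\bibitem{L26} J. Liu, \emph{Endpoint behaviour of vertical and horizontal Riesz transforms for the flow Laplacian on homogeneous trees}, arXiv:2611.24683.
\bibitem{MSTV25} A. Martini, F. Santagati, A. Tabacco and M. Vallarino, \emph{Riesz transform and spectral multipliers for the flow Laplacian on nonhomogeneous trees}, Rev. Mat. Iberoam. \textbf{41} (2025), 2221--2282.
\bibitem{SV25} P. Sj\"ogren and M. Vallarino, \emph{Hardy spaces and Riesz transforms on a Lie group of exponential growth}, arXiv:2406.08032.
\bibitem{V09} M. Vallarino, \emph{Spaces $H^1$ and $BMO$ on $ax+b$-groups}, Collect. Math. \textbf{60} (2009), 277--295.
\end{thebibliography}

\end{document}
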